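\documentclass[a4paper,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diff}[1]{\,\mathrm{d}#1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Periodic maximizing measures for typical piecewise hyperbolic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transversal families of piecewise hyperbolic maps are studied, in any
dimension. Outside a set of parameters of Hausdorff dimension zero, an open,
dense and prevalent set of H\"older or $C^1$ functions is shown to have a
unique maximizing measure, supported on a periodic orbit. This proves the
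Hunt--Ott conjecture in these function spaces for the Lozi maps with
$a>1+|b|$ and for the Belykh maps.
\end{abstract}

\section{Introduction}

In \cite{HO}, Hunt and Ott asked which invariant measure of a chaotic map
gives a function $\varphi$ its largest integral. They conjectured that for a
typical system and a function which is typical in the sense of measure, this
\emph{maximizing measure} is supported on a periodic orbit. Yuan and Hunt
\cite{YH} stated a topological version for uniformly hyperbolic systems. The
problem is surveyed in \cite{Bochi} and \cite[Section 7]{Jenkinson}.

Contreras \cite{Contreras} proved the topological version for expanding maps
and Lipschitz functions. Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} extended
it to uniformly hyperbolic systems, with H\"older or $C^1$ functions. The
measure theoretic version is expressed by prevalence. It was proved in
\cite{BZ} and \cite{DLZ} for very regular functions on the full shift, by Gao,
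Shen and Zhang \cite{GSZ} for analytic expanding circle maps, and by Hao, Koval
and Li \cite{HKL} for Lipschitz functions on one-sided subshifts of finite
type.

Less is known without a Markov structure. Gao and Gao \cite{GG} obtained the
topological version for typical non-uniformly expanding unimodal maps, and Hao,
Huang, Jenkinson and Li \cite{HHJL} obtained it for almost every
$\beta$-transformation. Huang, Jenkinson, Xu and Zhang treated a large class of
subshifts in \cite{HJXZ}. In \cite{HJXZbeta} they showed that the property
fails for a dense set of $\beta$, of packing dimension zero. So for maps with
singularities one must expect to exclude some parameters.

The standard examples in higher dimension are the piecewise hyperbolic maps of
\cite{Pesin} and \cite{ST}, such as the Lozi maps \cite{Lozi,Misiurewicz} and
the Belykh maps. Their singular set is a hypersurface, so the symbolic space
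is no longer governed by finitely many orbits. In general it is not of finite
type and does not depend monotonically on the parameter, and the shadowing
lemma is not available. As far as we know, neither version of the conjecture
has been proved for typical members of these families.

Here we prove both versions, for H\"older and $C^1$ functions, outside a
zero-dimensional set of parameters. No Markov property, specification,
monotonicity or transitivity is assumed, and the maps may be discontinuous and
non-invertible. Functions of class $C^r$ with $r\ge2$ are not treated.

The difficulty is that the maximizing measure might be pressed against the
singular set. This is ruled out by transversality. Since the symbolic space
moves with the parameter, we estimate in a larger, fixed space and control the
number of words there, a device used by Persson \cite{Persson}. We do this with
one weight on all words, of the kind used in universal coding, so that one
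exceptional set serves for all invariant measures. Simultaneous results of this
type for the dimension of projections are due to B\'ar\'any, Simon and
\'Spiewak \cite{BSS}.

Several other steps have known models. Lemma~\ref{lem:short} is a version for
measures of the closing lemma of Bressaud and Quas \cite{BQ}, which Morris
\cite{Morris} used to obtain zero entropy. Random perturbations like ours
appear in \cite{BZ}, and the cutting of orbits in the final step comes from
\cite{HLMXZ}. Equality of word frequencies is used to bound periods in
\cite{HKL}, and Lemma~\ref{lem:girth} plays that role here. All these steps are
proved below in the form needed.

\section{A class of piecewise hyperbolic maps}

We use the maximum norm on $\R^d$. Let $\A=\{1,\dots,m\}$ with $m\ge2$, and let
$\sigma$ be the shift on $\A^\Z$. Let $K_1,\dots,K_m\subset\R^d$ be disjoint
open sets, and call $N=\bigcup\partial K_i$ the \emph{singular set}. Let
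$f_1,\dots,f_m\colon\R^d\to\R^d$ be Lipschitz maps, with a common Lipschitz
constant $\Lambda\ge2$. We consider a Borel map $f$ on
$\bigcup\overline{K}_i$ such that for each $x$ there is an $i$ with
$x\in\overline{K}_i$ and $f(x)=f_i(x)$. In particular $f=f_i$ on $K_i$.

By an invariant measure of $f$ we mean a compactly supported invariant
probability measure. We consider only maps which have one. Hyperbolicity is
expressed by the following condition on the branches.

\begin{itemize}
\item[(A1)] There are $C_0>0$ and $0<\theta<1$ with the following property.
For every $\omega\in\A^\Z$ there is a bounded sequence $(x_n)_{n\in\Z}$ with
$x_{n+1}=f_{\omega_n}(x_n)$, and every bounded sequence $(y_n)$ satisfies
\[
 |y_n-x_n|\le C_0\sum_{k\in\Z}\theta^{|n-k|}\,|y_{k+1}-f_{\omega_k}(y_k)|.
\]
\end{itemize}

This holds, for instance, for affine branches which are all expanding, or which
have a common block diagonal form with one contracting and one expanding block.
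The sequence $(x_n)$ is unique, but it need not be an orbit of $f$, since $x_n$
need not lie in $\overline{K}_{\omega_n}$.

Put $\pi(\omega)=x_0$, so that $x_n=\pi(\sigma^n\omega)$. Taking $y_n=0$ in
(A1) shows that $\pi$ is bounded. Taking $y_n=\pi(\sigma^n\omega')$ then gives
\begin{equation}\label{holder}
 |\pi(\omega)-\pi(\omega')|\le C_1\theta^n
 \qquad\text{if }\omega_k=\omega'_k\text{ for }|k|\le n .
\end{equation}

Now let $f^t$ be a family of such maps, with $t$ in a compact interval $I$.
Both the branches and the pieces may depend on $t$, and we write $\pi_t$ and
$N_t$. We assume that $m$, $\Lambda$, $C_0$ and $\theta$ can be chosen
independently of $t$, and that the numbers $|f_i^t(0)|$ are bounded. Then $C_1$
is also independent of $t$. The transversality condition is the following.

\begin{itemize}
\item[(A2)] There are $C_2,\kappa>0$ such that for every $\omega\in\A^\Z$ and
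$0<r<1$, the set $\{t\in I\mid\dist(\pi_t(\omega),N_t)\le r\}$ can be covered
by at most $C_2$ intervals of length $C_2r^\kappa$.
\end{itemize}

\section{The results}

Let $\V$ be the Banach space of bounded $\alpha$-H\"older functions on $\R^d$,
where $0<\alpha\le1$, or the space of bounded $C^1$ functions with bounded
derivative. In the second case put $\alpha=1$. We say that $\varphi\in\V$ is
\emph{locked} if there is a periodic orbit $O$ whose invariant measure $\mu_O$
is the only maximizing measure of every function in some neighbourhood of
$\varphi$.

A Borel set $S\subset\V$ is \emph{shy} if some compactly supported probability
measure on $\V$ gives measure zero to all translates of $S$. A set is
\emph{prevalent} if its complement lies in a shy set. Countable unions of shy
sets are shy, and prevalent sets are dense \cite{HSY}.

\begin{theorem}\label{the:main}
Assume that the family $f^t$, $t\in I$, satisfies (A1) and (A2). There is a set
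$E\subset I$ of Hausdorff dimension zero such that for every
$t\in I\setminus E$ and each of the spaces $\V$, the functions which are locked
for $f^t$ form an open, dense and prevalent subset of $\V$.
\end{theorem}

Two consequences, proved in Section~\ref{sec:appl}, are the following.

\begin{corollary}\label{cor:lozi}
Let $b\in\R$. For all $a>1+|b|$ outside a set of Hausdorff dimension zero, the
locked functions of the Lozi map
\[
 L_{a,b}(u,v)=(1-a|u|+bv,\;u)
\]
are open, dense and prevalent in $\V$.
\end{corollary}

\begin{corollary}\label{cor:affine}
Fix the pieces $K_i$, and assume that $N$ lies in finitely many Lipschitz graphs
over a common hyperplane, as it does when the pieces are polyhedra. Let
$A_1,\dots,A_m$ be matrices such that the branches $f_i(x)=A_ix+v_i$ satisfy
(A1) for all $v_i$. Then for Lebesgue almost every $(v_1,\dots,v_m)$, the locked
functions of $f$ are open, dense and prevalent in $\V$.
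\end{corollary}

\section{Transversality and recurrence to the singular set}

Consider the following countably many ways of assigning to each $n$ a
probability vector on $\A^n$.
\begin{itemize}
\item[--] Markov chains of finite order, with uniform initial distribution and
positive rational transition probabilities.
\item[--] For $\ell\ge1$ and non-empty $B\subset\A^\ell$, the uniform
distribution on the words of length $n$ whose first $\lfloor n/\ell\rfloor$
consecutive blocks of length $\ell$ belong to $B$.
\end{itemize}
Enumerate them as $q_1,q_2,\dots$ and put $q=\sum_j2^{-j}q_j$. Then $q$ is a
probability vector on each $\A^n$. There are constants $c_B>0$ such that
\begin{equation}\label{qblocks}
 q(w)\ge c_B(\#B)^{-|w|/\ell}
 \qquad\text{if all subwords of $w$ of length $\ell$ lie in }B .
\end{equation}
Let $\mu$ be an ergodic measure on $\A^\Z$ and $\varepsilon>0$. For
$\mu$-almost every $\omega$ and all large $n$,
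\begin{equation}\label{qtypical}
 \mu[w]\le e^{\varepsilon n}q(w)
 \qquad\text{for }w=\omega_0\cdots\omega_{2n}
 \text{ and }w=\omega_{-2n}\cdots\omega_0,
\end{equation}
where $[w]$ is the cylinder of $w$. Indeed, take a Markov chain $q_j$ of high
order whose transition probabilities are close to the conditional
probabilities of $\mu$. By the ergodic theorem, $-|w|^{-1}\log q_j(w)$ has a
limit which is at most $h(\mu)+\varepsilon/4$. By the
Shannon--McMillan--Breiman theorem, $-|w|^{-1}\log\mu[w]$ tends to the entropy
$h(\mu)$.

Let $D(n,\delta)$ be the set of words $\omega_{-n}\cdots\omega_n$, where
$\omega\in\A^\Z$ satisfies $\dist(\pi(\omega),N)\le e^{-\delta n}$. We call $f$
\emph{good} if
\begin{equation}\label{good}
 \limsup_{n\to\infty}\frac1n\log q(D(n,\delta))<0
 \qquad\text{for every }\delta>0 .
\end{equation}

\begin{lemma}\label{lem:good}
Under (A1) and (A2), the set of $t$ for which $f^t$ is not good has Hausdorff
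dimension zero.
\end{lemma}

\begin{proof}
The sets $D_t(n,\delta)$ grow as $\delta$ decreases, so it is enough to
consider $\delta=1/k$ with $e^{-\delta}\ge\theta$. For each word $w$ of length
$2n+1$, fix a sequence $\omega^w$ with central word $w$. If
$w\in D_t(n,\delta)$, then \eqref{holder} gives
$\dist(\pi_t(\omega^w),N_t)\le(1+C_1)e^{-\delta n}$.

Cover $I$ by consecutive intervals of length $e^{-\kappa\delta n}$. By (A2),
the set of $t$ with $w\in D_t(n,\delta)$ meets at most $C$ of them, where $C$
does not depend on $w$ or $n$. Let $c>0$. Summing over $w$ with the weights
$q(w)$, we see that at most $Ce^{cn}$ of the intervals contain a $t$ with
$q(D_t(n,\delta))>e^{-cn}$. So the set of $t$ for which this inequality holds
for infinitely many $n$ has dimension at most $c/(\kappa\delta)$. If
\eqref{good} fails for $t$ and $\delta$, then $t$ lies in this set for every
$c>0$.
\end{proof}

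\begin{lemma}\label{lem:slow}
Assume that $f$ is good.
\begin{itemize}
\item[i)] Let $\mu$ be an ergodic measure on $\A^\Z$ and $\delta>0$. For
$\mu$-almost every $\omega$ we have
$\dist(\pi(\sigma^n\omega),N)>e^{-\delta|n|}$ for all but finitely many
$n\in\Z$. In particular $\mu(\pi^{-1}N)=0$.
\item[ii)] If $X\subset\A^\Z$ is a subshift of zero topological entropy, then
$\pi(X)\cap N=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
i) Let $q(D(n,\delta))\le e^{-2\varepsilon n}$ for large $n$. If
$\dist(\pi(\sigma^n\omega),N)\le e^{-\delta n}$ with $n>0$, then
$\omega_0\cdots\omega_{2n}\in D(n,\delta)$. The words of $D(n,\delta)$ which
satisfy the inequality \eqref{qtypical} have total $\mu$-measure at most
$e^{-\varepsilon n}$. The Borel--Cantelli lemma gives the claim for $n>0$, and
negative $n$ are treated in the same way. The last statement follows from
Poincar\'e recurrence.

ii) Apply \eqref{qblocks} with $B$ the set of words of length $\ell$ in $X$,
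and let $\ell$ be large. This shows that $q(w)\ge e^{-o(|w|)}$ uniformly over
the words of $X$. If $\omega\in X$ and $\pi(\omega)\in N$, then
$\omega_{-n}\cdots\omega_n\in D(n,1)$ for all $n$, contrary to \eqref{good}.
\end{proof}

\section{A lemma on frequencies of words}

For a subshift $X$, let $p(n)$ be its number of words of length $n$. The Rauzy
graph $G_n$ has these words as vertices. Each word of length $n+1$ is an edge
from its prefix to its suffix. A closed path spells a periodic sequence. For
$l\ge n$, taking suffixes projects paths in $G_l$ to paths in $G_n$. Let $g(n)$
be the length of a shortest closed path in $G_n$. Then $g$ is non-decreasing
and $g(n)\le p(n)$.

\begin{lemma}\label{lem:girth}
Let $X$ be an infinite subshift which is the support of an ergodic measure
$\mu$. Suppose that there are integers $M$ and $n_0$ such that for $n\ge n_0$,
each word $w$ of length $n$ has frequency exactly $\mu[w]$ along every closed
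path in $G_{Mn}$. Then $g(n)\le Cn$ for some $C$ and all $n\ge1$.
\end{lemma}

\begin{proof}
Let $n\ge n_0$ and $l=M(n+1)$. The graphs are strongly connected, since $\mu$
is ergodic with support $X$. Put $H(n)=-\sum_{|w|=n}\mu[w]\log\mu[w]$.

Two occurrences of a word of length $n$ in a point of $X$ are at least $g(n)$
apart, so its measure is at most $1/g(n)$. A closed path in $G_{Mn}$ contains
every word of length $n$ in $X$. Hence
\[
 \log g(n)\le H(n)\le\log p(n)\le\log g(Mn).
\]
A closed path in $G_l$ projects to a closed path in $G_n$ which uses all
edges. Since $X$ is infinite, some vertex of $G_n$ has two outgoing edges, and
the path splits there into two closed paths. So $g(M(n+1))\ge2g(n)$.

Together these give $H(M(Mn+1))\ge H(n)+\log2$. The increments of $H$ are
non-increasing, so $H(n+1)-H(n)\ge c/n$ for a constant $c>0$. This increment is
the entropy of the Markov measure on $G_n$ which gives weight $\mu[w]$ to the
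edge $w$. Thus the Perron eigenvalue of $G_n$ is at least $e^{c/n}$. We use
this for $G_l$. If $v$ is a vertex where the right Perron eigenvector is
largest, then at least $e^{ct/l}$ paths of length $t$ start at $v$, for every
$t\ge0$.

We claim that different paths from $v$ of length less than $g(n)$ end at
different vertices. Let two such paths have the same end and lengths
$t\ge t'$. Close both by the same return path. By hypothesis, each edge $w$ of
$G_n$ is used $(t-t')\mu[w]$ more times by the projection of the first path
than by that of the second. If $t>t'$, these numbers are positive integers, so
$t-t'\ge p(n+1)\ge g(n)$, which is impossible. If $t=t'$, the two projections
start at the same vertex and use the same edges. They repeat no vertex, since
they are shorter than $g(n)$. So they coincide, and so do the two paths.

It follows that
\[
 g(Ml)\ge p(l)\ge\sum_{0\le t<g(n)}e^{ct/l}
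 \ge\frac{g(n)}2\,e^{c(g(n)-1)/(2l)} .
\]
With $u(n)=g(n)/n$ and $n^+=M^2(n+1)$, this gives
$u(n^+)\ge c'u(n)e^{c'u(n)}$ for a constant $c'>0$. Hence
$u(n^+)\ge\max\{2u(n),e^{c'u(n)}\}$ whenever $u(n)$ is large enough. If $u$ is
unbounded, start at such an $n_1$ and put $n_{j+1}=n_j^+$. Then
$u(n_j)\ge2^j$, and so $u(n_{j+2})\ge\exp(c'\exp(c'2^j))$. This contradicts
$u(n_j)\le m^{n_j}$, since $n_j\le(2M^2)^jn_1$.
\end{proof}

\section{Proof of Theorem \ref{the:main}}

By Lemma~\ref{lem:good}, it is enough to prove the conclusion for one good map
$f$. We first close orbits at times when they keep away from $N$. For a random
function, this shows that the support of the maximizing measure has zero
entropy, and hence misses $N$. We then show that the support is finite. The
letter $C$ denotes constants which may change from line to line.

\subsection{Notation and general theory}

Let
\[
 \Sigma=\{\omega\in\A^\Z\mid
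 \pi(\sigma^n\omega)\in\overline{K}_{\omega_n}\text{ for all }n\in\Z\}.
\]
This is a subshift. Every invariant measure of $f$ is the image under $\pi$ of
an invariant measure on $\Sigma$, as one sees by coding its natural extension.
Conversely, an invariant measure on $\Sigma$ gives no mass to $\pi^{-1}N$ by
Lemma~\ref{lem:slow}, so its image is $f$-invariant. For a measure $\nu$ on
$\Sigma$ we write $\int\varphi\diff\nu$ for $\int\varphi\circ\pi\diff\nu$. Put
\[
 \beta=\max_\nu\int\varphi\diff\nu,
 \qquad \Delta(\nu)=\beta-\int\varphi\diff\nu .
\]
The maximum is attained by an ergodic measure, since $\Sigma$ is compact.

For $\rho>0$ let
\[
 \Sigma_\rho=\{\omega\in\Sigma\mid
 \dist(\pi(\sigma^n\omega),N)\ge\rho\,\theta^{|n|}\text{ for all }n\in\Z\}.
\]
By Lemma~\ref{lem:slow}, $\nu(\Sigma_\rho)\to1$ as $\rho\to0$, for every
ergodic $\nu$ on $\Sigma$. A ball which meets $K_i$ and misses $N$ lies in
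$K_i$. So induction on $j$ shows that for $\omega\in\Sigma_\rho$ and
$\omega'\in\Sigma$,
\begin{equation}\label{sep}
 |\pi(\omega)-\pi(\omega')|<\rho(\theta/\Lambda)^n
 \quad\Longrightarrow\quad\omega_j=\omega'_j\text{ for }0\le j\le n .
\end{equation}

The next lemma is a form of a known locking principle, see \cite{YH} and
\cite{BZnote}.

\begin{lemma}\label{lem:lock}
If the set of $\varphi\in\V$ without a periodic maximizing measure is shy, then
the locked functions are open, dense and prevalent.
\end{lemma}

\begin{proof}
There are countably many periodic orbits, and they miss $N$ by
Lemma~\ref{lem:slow}. Fix one of them, $O$. The set $\mathcal C_O$ of functions
maximized by $\mu_O$ is a closed convex cone. Let $U$ be a union of disjoint
small balls around the points of $O$, so small that an orbit has the same
symbols as $O$ for as long as it stays in $U$.

By \eqref{holder}, the $j$th point of a stay of length $\ell$ in $U$ is within
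$C\theta^{\min\{j,\ell-j\}}$ of the corresponding point of $O$. So for
$\psi\in\V$, the sum of $\psi-\int\psi\diff\mu_O$ over the stay is at most
$C\|\psi\|$ in absolute value. An invariant measure carried by $U$ equals
$\mu_O$. By the ergodic theorem and ergodic decomposition, every invariant
measure $\nu$ of $f$ therefore satisfies
\[
 \Bigl|\int\psi\diff(\nu-\mu_O)\Bigr|\le C\|\psi\|\,\nu(\R^d\setminus U).
\]
Take a smooth $\zeta\ge0$ which vanishes on $O$ and equals $1$ outside $U$. The
inequality shows that $-\zeta$ is an interior point of $\mathcal C_O$. Hence
$\varphi-s\zeta$ is an interior point whenever $\varphi\in\mathcal C_O$ and
$s>0$. Each line parallel to $\zeta$ thus meets $\partial\mathcal C_O$ at most
once, and $\partial\mathcal C_O$ is shy.

If $\varphi$ is an interior point, then $\varphi+s\zeta\in\mathcal C_O$ for
small $s>0$. So every maximizing measure $\nu$ of $\varphi$ has
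$\int\zeta\diff\nu=0$, and equals $\mu_O$. Thus interior points are locked. The
locked functions are open by definition, and their complement lies in a
countable union of shy sets.
\end{proof}

\subsection{Closing of orbits}

Fix $\varphi\in\V$ and an ergodic maximizing measure $\mu$ on $\Sigma$.

A \emph{$\rho$-chain} $\gamma$ is a finite cyclic list of segments
$(\omega^i,\ell_i)$, where $\ell_i\ge1$ and both $\omega^i$ and
$\sigma^{\ell_i}\omega^i$ lie in $\Sigma_\rho$. Its jumps, period and cost are
\[
 r_i=|\pi(\sigma^{\ell_i}\omega^i)-\pi(\omega^{i+1})|,\qquad
 P=\sum_i\ell_i,\qquad |\gamma|=\sum_ir_i^\alpha .
\]
Concatenating the words $\omega^i_0\cdots\omega^i_{\ell_i-1}$ gives a periodic
sequence $\omega^\gamma$, with periodic measure $\mu_\gamma$. Let $(y_n)$ be
the periodic sequence which runs through the points $\pi(\sigma^j\omega^i)$,
$0\le j<\ell_i$, in order. Put $x_n=\pi(\sigma^n\omega^\gamma)$.

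\begin{lemma}\label{lem:close}
There are a constant $C_3$ and an invariant set $\Omega$ of full $\mu$-measure
such that the following holds for rational $\rho>0$ and every $\rho$-chain with
$\max r_i<\rho/C_3$.
\begin{itemize}
\item[i)] $\omega^\gamma\in\Sigma$, and $|x_n-y_n|\le C_3\max r_i$ for all $n$.
\item[ii)] If all $\omega^i$ lie in $\Omega$, then
$\Delta(\mu_\gamma)\le C|\gamma|/P$.
\item[iii)] If the support $X$ of $\mu$ lies in $\Sigma_\rho$, then the bound
in ii) holds whenever all $\omega^i$ lie in $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y_n=\pi(\sigma^j\omega^i)$ and $e=\min\{j,\ell_i-j\}$. By (A1),
$|x_n-y_n|\le C_3\theta^e\max r_i$. On the other hand
$\dist(y_n,N)\ge\rho\theta^e$. So $x_n$ lies in the same piece as $y_n$, which
proves i).

Since $t\mapsto t^\alpha$ is subadditive, (A1) also gives
$\sum_{n=0}^{P-1}|x_n-y_n|^\alpha\le C|\gamma|$. With
$S(\gamma)=\sum_{n=0}^{P-1}(\varphi(y_n)-\beta)$ we get
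\begin{equation}\label{Sgamma}
 |S(\gamma)+P\Delta(\mu_\gamma)|\le C|\gamma| .
\end{equation}
In particular $S(\gamma)\le C|\gamma|$.

For the opposite bound we use Atkinson's theorem \cite{Atkinson}. It states
that if $\mu$ is ergodic, $\int\psi\diff\mu=0$, $F$ is measurable and
$\varepsilon>0$, then for almost every $\omega\in F$ there are infinitely many
$n>0$ with $\sigma^n\omega\in F$ and
$|\sum_{j<n}\psi(\sigma^j\omega)|<\varepsilon$. Apply it to
$\psi=\varphi\circ\pi-\beta$ and to the intersections of the sets $\Sigma_\rho$
with cylinders. We obtain an invariant set $\Omega$ of full measure such that
for each $\omega\in\Omega\cap\Sigma_\rho$ there is a sequence of times
$n\to\infty$ along which
\[
 \sigma^n\omega\in\Sigma_\rho,\qquad\sigma^n\omega\to\omega,\qquad
 \sum_{j<n}\psi(\sigma^j\omega)\to0 .
\]
Choose such a time $n_i$ for each $\omega^i$. The segments
$(\sigma^{\ell_i}\omega^i,n_i-\ell_i)$, taken in the reverse cyclic order, form
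a $\rho$-chain $\gamma'$. As the $n_i$ tend to infinity, the jumps of $\gamma'$
tend to those of $\gamma$, and $S(\gamma')\to-S(\gamma)$. The upper bound for
$\gamma'$ gives $S(\gamma)\ge-C|\gamma|$, and ii) follows from \eqref{Sgamma}.

Finally, $\Omega\cap X$ is dense in $X$. For fixed $\ell_i$, the cost is
continuous and $\omega^\gamma$ is locally constant as functions of the
$\omega^i$. This gives iii).
\end{proof}

\begin{lemma}\label{lem:short}
Let $\varepsilon>0$. For all large $n$ there is a periodic orbit $O_n$ of $f$
with period at most $e^{\varepsilon n}$ and
$\Delta(\mu_{O_n})\le C\theta^{\alpha n}$.
\end{lemma}

\begin{proof}
Put $h=h(\mu)$, $b=2n+1$ and $L=\lfloor e^{\varepsilon n}/(2b)\rfloor$. Let
$\eta>0$ be small, and choose a rational $\rho$ with
$\mu(\Sigma_\rho)>1-\eta$. For large $n$, the Shannon--McMillan--Breiman
theorem gives a set $V\subset\A^b$ with $\#V\le e^{(h+\eta)b}$ such that
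\[
 F=\{\omega\in\Sigma_\rho\cap\Omega\mid\omega_{-n}\cdots\omega_n\in V\}
\]
has measure at least $1-2\eta$. For $\omega\in\Sigma$ and $0\le j<L$, let
$w_j=\omega_{jb-n}\cdots\omega_{jb+n}$. Call this block \emph{marked} if
$\sigma^{jb}\omega\in F$.

Suppose that some $\omega$ has two equal marked blocks. The segment between
their centres is then a $\rho$-chain. Suppose instead that two words occur as
marked blocks in one order in $\omega$ and in the opposite order in $\omega'$.
Then the two segments between them form a $\rho$-chain. In both cases the
period is at most $2Lb$ and the jumps are at most $C_1\theta^n$, so
Lemma~\ref{lem:close} gives $O_n$.

Assume that neither case occurs, for infinitely many $n$. The expected number
of marked blocks is at least $(1-2\eta)L$, and they are distinct. So
$(1-2\eta)L\le\#V$. If $h=0$ and $\eta$ is small, this is false for large $n$.

Let $h>0$. The order of the marked blocks is determined by the set which they
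form. So $w_0\cdots w_{L-1}$ is determined by the marked positions, by a subset
of $V$ with at most $L$ elements, and by the unmarked blocks. There are at most
$\binom{\#V+L}{L}\le(e(1+\#V/L))^L$ such subsets. Comparing entropies,
\[
 hLb\le L\log2+L\bigl(1+\log(1+\#V/L)\bigr)+2\eta Lb\log m .
\]
Divide by $Lb$ and let $n\to\infty$. This gives
$h\le\max\{0,h+\eta-\varepsilon/2\}+2\eta\log m$, which is false for small
$\eta$.
\end{proof}

\subsection{A random perturbation}

Take a smooth $\chi\ge0$ supported in $(-1,1)^d$ with
$\sum_{j\in\Z^d}\chi(x-j)=1$, and put $\chi_{k,j}(x)=\chi(2^kx-j)$. The support
of $\chi_{k,j}$ has diameter at most $2^{1-k}$, and for each $k$ and $x$ some
$\chi_{k,j}(x)$ is at least $2^{-d}$. Let $J_k$ be the set of $j$ for which the
support meets $\pi(\A^\Z)$. Then $\#J_k\le C2^{dk}$.

Fix $\varphi_0\in\V$ and let
\[
 \varphi=\varphi_0+\sum_{k\ge1}a_k\sum_{j\in J_k}\xi_{k,j}\chi_{k,j},
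 \qquad a_k=k^{-2}2^{-\alpha k},
\]
where the $\xi_{k,j}$ are independent and uniform on $[0,1]$. The $k$th term
has norm at most $Ck^{-2}$ in $\V$. So the law of $\varphi-\varphi_0$ has
compact support, and it does not depend on $\varphi_0$. By
Lemma~\ref{lem:lock}, it remains to show that $\varphi$ almost surely has a
periodic maximizing measure.

For a word $w$, let $\nu_w$ be the periodic measure on $\A^\Z$ given by
$\cdots www\cdots$. Put
\[
 W_k=\{w\mid 1\le|w|\le k^2,\ q(w)\ge2^{-\alpha k/20}\}.
\]

\begin{lemma}\label{lem:random}
Almost surely, the following holds for all large $k$ and all $j\in J_k$.
\begin{itemize}
\item[i)] If $\mu$ is maximizing and $\nu$ is invariant on $\Sigma$, then
\[
 \Bigl|\int\chi_{k,j}\diff(\nu-\mu)\Bigr|^2\le2^{(d+3)k}\Delta(\nu).
\]
\item[ii)] If $w,w'\in W_k$ and
$|\int\varphi\diff(\nu_w-\nu_{w'})|<2^{-5\alpha k/4}$, then
\[
 \Bigl|\int\chi_{k,j}\diff(\nu_w-\nu_{w'})\Bigr|<k^{-2}.
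\]
\end{itemize}
\end{lemma}

\begin{proof}
i) Fix all variables except $s=\xi_{k,j}$, and regard $\beta=\beta(s)$ as a
function on $\R$. It is convex with slopes in $[0,a_k]$, so $\beta''$ is a
positive measure of mass at most $a_k$. Let $L=2^{(d+1)k}$. By the
Hardy--Littlewood maximal inequality, outside a set of $s$ of measure $C/L$ we
have $\beta''([s-u,s+u])\le2La_ku$ for all $u>0$. For such $s$ the derivative
exists, equals $a_k\int\chi_{k,j}\diff\mu$ for every maximizing $\mu$, and
\[
 \beta(s+u)\le\beta(s)+u\beta'(s)+La_ku^2\qquad(u\in\R).
\]
With $\tau=\int\chi_{k,j}\diff(\nu-\mu)$, testing against $\nu$ gives
\[
 \beta(s+u)\ge\beta(s)-\Delta(\nu)+u\beta'(s)+ua_k\tau .
\]
Taking $u=\tau/(2L)$ we get $\tau^2\le4La_k^{-1}\Delta(\nu)$. This implies the
stated bound for large $k$. The failure probabilities sum to at most
$\sum_kC2^{-k}$, so the Borel--Cantelli lemma applies.

ii) Consider a pair $w,w'$ for which the conclusion fails for some $j$. Then
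$\int\varphi\diff(\nu_w-\nu_{w'})$ is an affine function of $\xi_{k,j}$ whose
slope is at least $a_kk^{-2}$ in absolute value. So it has absolute value less
than $2^{-5\alpha k/4}$ with probability at most $2k^42^{-\alpha k/4}$. Since
$q$ is a probability vector on each $\A^n$, there are at most
$k^42^{\alpha k/10}$ pairs. The Borel--Cantelli lemma applies again.
\end{proof}

From now on $\varphi$ satisfies Lemma~\ref{lem:random}. Let $\mu$ be an ergodic
maximizing measure on $\Sigma$, let $X$ be its support and put $Z=\pi(X)$.
Constants may depend on $\varphi$ and $\mu$.

\subsection{Entropy}

\begin{lemma}\label{lem:entropy}
The subshift $X$ has zero topological entropy, and $Z\cap N=\emptyset$.
\end{lemma}

\begin{proof}
Define $c>0$ by $2^{(d+3)c}=\theta^{-\alpha/2}$. Let
$0<\varepsilon<\frac\alpha4\log\frac1\theta$, and take the orbits $O_n$ from
Lemma~\ref{lem:short}. With $k=\lfloor cn\rfloor$, Lemma~\ref{lem:random} gives
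\[
 \Bigl|\int\chi_{k,j}\diff(\mu_{O_{n+1}}-\mu_{O_n})\Bigr|
 \le C\theta^{\alpha n/4}.
\]
If $x\in O_{n+1}$ and $\chi_{k,j}(x)\ge2^{-d}$, then
$\int\chi_{k,j}\diff\mu_{O_{n+1}}\ge2^{-d}e^{-\varepsilon(n+1)}$. For large $n$
this exceeds $C\theta^{\alpha n/4}$, so $O_n$ meets the support of
$\chi_{k,j}$. Thus $O_{n+1}$ lies within $2^{1-k}$ of $O_n$. Summing, all
$O_{n'}$ with $n'\ge n$ lie within $C2^{-cn}$ of $O_n$.

For each fixed large $k$, Lemma~\ref{lem:random} also shows that
$\int\chi_{k,j}\diff\mu_{O_{n'}}\to\int\chi_{k,j}\diff\mu$ as $n'\to\infty$.
So $Z$ lies in the closure of $\bigcup_{n'\ge n}O_{n'}$, and is covered by
$e^{\varepsilon n}$ balls of radius $C2^{-cn}$. As $\varepsilon$ is arbitrary
and $c$ is fixed, $Z$ has upper box dimension zero.

Let $\nu$ be any ergodic measure on $X$, and choose $\rho$ with
$\nu(\Sigma_\rho)>0$. By \eqref{sep}, the points of $X\cap\Sigma_\rho$ have only
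$e^{o(n)}$ different words $\omega_0\cdots\omega_n$. The
Shannon--McMillan--Breiman theorem gives $h(\nu)=0$. By the variational
principle $X$ has zero topological entropy, and Lemma~\ref{lem:slow} gives
$Z\cap N=\emptyset$.
\end{proof}

\subsection{The frequencies along closed paths}

Fix a rational $\rho$ with $0<2\rho\le\dist(Z,N)$. Then $X\subset\Sigma_\rho$,
and Lemma~\ref{lem:close} applies to all chains in $X$ with small jumps. Their
orbits stay within $\rho$ of $Z$, so the measures $\mu_\gamma$ are supported in
$\Sigma_\rho$.

Let a closed path of length $P$ in the Rauzy graph $G_l$ of $X$ spell the
periodic sequence $\omega$. Choose $\omega^i\in X$ which agrees with
$\sigma^i\omega$ at the places $|j|\le l/2$. The segments $(\omega^i,1)$ form a
chain $\gamma$ with $\omega^\gamma=\omega$ and jumps at most $C\theta^{l/2}$.
So for large $l$,
\begin{equation}\label{path}
 |\gamma|\le CP\theta^{\alpha l/2},\qquad
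 \Delta(\mu_\gamma)\le C\theta^{\alpha l/2}.
\end{equation}

\begin{lemma}\label{lem:freq}
If $X$ is infinite, then it satisfies the hypothesis of Lemma~\ref{lem:girth}.
\end{lemma}

\begin{proof}
Let $n$ be large, and let $k$ be the least integer with
$2^{1-k}<\rho(\theta/\Lambda)^n$. By \eqref{sep}, the support of $\chi_{k,j}$
meets $\pi(\Sigma_\rho\cap[w])$ for at most one word $w$ of length $n$. So on
$\Sigma_\rho$, the indicator function of $[w]$ is a sum of some of the
functions $\chi_{k,j}\circ\pi$, $j\in J_k$. By Lemma~\ref{lem:random} and
\eqref{path}, a closed path in $G_l$ satisfies
\[
 |\mu_\gamma[w]-\mu[w]|\le e^{Cn}\theta^{\alpha l/4}\le\theta^{\alpha l/8}
\]
for all $l\ge Mn$, if $M$ is a large enough integer.

Simple closed paths in $G_l$ and $G_{l+1}$ have length at most $p(l+1)$, which
is $e^{o(l)}$ by Lemma~\ref{lem:entropy}. The frequencies of $w$ along two such
paths are rational numbers with denominators at most $p(l+1)$. They differ by
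at most $2\theta^{\alpha l/8}<p(l+1)^{-2}$, so they are equal. Thus all simple
closed paths in all $G_l$ with $l\ge Mn$ give the same frequency. Letting
$l\to\infty$ shows that it is $\mu[w]$. Any closed path decomposes into simple
ones, and the lemma follows.
\end{proof}

\subsection{The final step}

Suppose that $X$ is infinite. For $s>0$, let $P(s)$ be the least period of a
chain in $X$ with cost at most $s^\alpha$. By Lemmas~\ref{lem:girth} and
\ref{lem:freq} we have $g(l)\le Cl$. So \eqref{path} gives
\begin{equation}\label{linear}
 P(2^{-k})\le Ck .
\end{equation}
Put $L=3\Lambda+6$ and $L_1=2^{1/\alpha}L$. We will show that for all large
integers $k$,
\begin{equation}\label{double}
 P(2^{-3k/2})\ge2P(L_12^{-k}).
\end{equation}
This implies $P(2^{-k'})\ge2P(2^{-k})$ for large $k$ and
$k'=\lfloor8k/5\rfloor$. Since $8/5<2$, iteration contradicts \eqref{linear}.

To prove \eqref{double}, let $s=2^{-3k/2}$ and take a chain $\gamma$ in $X$
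with period $P=P(s)$ and cost at most $s^\alpha$. Divide it into segments
$(\omega^i,1)$, $i\in\Z/P\Z$, so that $y_i=\pi(\omega^i)$.

Suppose first that $|y_i-y_j|\le L2^{-k}$ for some $i\ne j$. Cutting at $i$ and
$j$ gives two chains in $X$. Each has cost at most
$s^\alpha+(L2^{-k})^\alpha\le(L_12^{-k})^\alpha$, and their periods add up to
$P$. This gives \eqref{double}.

It remains to exclude that the $y_i$ are more than $L2^{-k}$ apart. In that
case the periodic orbit $(x_i)$ of $\gamma$ satisfies
$|x_i-y_i|\le C_3s\le2^{-k}$, and therefore
\begin{equation}\label{gap}
 |x_i-x_j|>(3\Lambda+4)2^{-k}\qquad(i\ne j).
\end{equation}
Let $w$ be the word of length $P$ which defines $\omega^\gamma$.

We compare $w$ with the word $w'$ spelled by a shortest closed path in
$G_{Rk}$. The integer $R$ is fixed, and so large that $\theta^{Rk/2}\le s$ and
$Rk\ge M(2n+1)$ for some $n\ge n_0$ with $C_1\theta^n\le2^{-k}$. By
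Lemma~\ref{lem:freq}, the periodic sequence of $w'$ contains every word of
length $2n+1$ in $X$. So each point of $Z$ is within $2^{-k}$ of its orbit
$O'$.

Both $w$ and $w'$ have length at most $Ck$. For fixed $\ell$ and large $k$, all
their subwords of length $\ell$ occur in $X$. For $w$ this follows from
\eqref{sep}. Since $p(\ell)^{1/\ell}\to1$, we may choose $\ell$ so that
\eqref{qblocks} gives $w,w'\in W_k$ for large $k$. By Lemma~\ref{lem:close} and
\eqref{path}, both $\Delta(\nu_w)$ and $\Delta(\nu_{w'})$ are at most
$Cs^\alpha<2^{-5\alpha k/4}$. Lemma~\ref{lem:random} now yields
\[
 \Bigl|\int\chi_{k,j}\diff(\nu_w-\nu_{w'})\Bigr|<k^{-2}\qquad(j\in J_k).
\]
If $x\in O'$ and $\chi_{k,j}(x)\ge2^{-d}$, then
$\int\chi_{k,j}\diff\nu_{w'}\ge2^{-d}/(Ck)>k^{-2}$. So the support of
$\chi_{k,j}$ contains some $x_i$. We conclude that every point of $Z$ is within
$3\cdot2^{-k}$ of some $x_i$.

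Let $z\in Z$ with $|z-x_i|\le3\cdot2^{-k}$. Then $z$ and $x_i$ lie in the same
piece, so $|f(z)-x_{i+1}|\le3\Lambda2^{-k}$. The point $f(z)\in Z$ is within
$3\cdot2^{-k}$ of some $x_j$, and \eqref{gap} forces $j=i+1$. By induction,
every word of $X$ occurs in $\cdots www\cdots$. So $X$ is finite, contrary to
our assumption. This proves \eqref{double}.

Hence $X$ cannot be infinite, and the ergodic measure $\mu$ is periodic. By
Lemma~\ref{lem:lock}, this completes the proof of Theorem~\ref{the:main}. \qed

\section{Application to Lozi and Belykh maps}\label{sec:appl}

For analytic families, (A2) comes from the following standard estimate.

\begin{lemma}\label{lem:analytic}
Let $\mathcal H$ be a family of holomorphic functions on a connected open set
$D\subset\mathbb C$. Assume that $\mathcal H$ is compact under locally uniform
convergence and does not contain the zero function. Let $I\subset D$ be a
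compact real interval. Then there are $C,\kappa>0$ such that for
$h\in\mathcal H$ and $0<r<1$, the set $\{t\in I\mid|h(t)|\le r\}$ can be covered
by at most $C$ intervals of length $Cr^\kappa$.
\end{lemma}

\begin{proof}
Given $h_0\in\mathcal H$ and $t_0\in I$, take a small disc around $t_0$ with
$h_0\ne0$ on its boundary. Every $h$ close to $h_0$ has the same number $n$ of
zeros $z_1,\dots,z_n$ in the disc. By the minimum modulus principle,
$|h(z)|\ge c\prod_i|z-z_i|$ there, with $c>0$ independent of $h$. So if
$|h(z)|\le r$, then $z$ is within $(r/c)^{1/n}$ of a zero, or else $n=0$ and
$r\ge c$. Finitely many such neighbourhoods cover $\mathcal H\times I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lozi}]
Use the symbols $\pm1$, the pieces $K_\pm=\{\pm u>0\}$ and the branches
$f_\pm(u,v)=(1\mp au+bv,u)$. We code all symbol sequences by bounded solutions,
as Ishii does in \cite{Ishii}. Let $(u_n,v_n)$ be a bounded sequence and put
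$(e_n,e_n')=(u_{n+1},v_{n+1})-f_{\omega_n}(u_n,v_n)$. Then
$v_n=u_{n-1}+e'_{n-1}$ and
\[
 u_n-\frac{\omega_n}a(bu_{n-1}-u_{n+1})
 =\frac{\omega_n}a(1+e_n+be'_{n-1}).
\]
The left side is $(1-T)u$, where $T$ is tridiagonal and has norm
$\tau=(1+|b|)/|a|$ on $\ell^\infty(\Z)$. If $\tau<1$, the Neumann series shows
that $1-T$ is invertible, and that the entries of the inverse are bounded by
$\tau^{|n-k|}/(1-\tau)$. This gives (A1), uniformly for $a$ in compact subsets
of $(1+|b|,\infty)$.

The same series shows that the first coordinate $h_\omega(a)$ of
$\pi_a(\omega)$ is holomorphic on the connected set
$\{a\in\mathbb C\mid|a|>1+|b|\}$ and depends continuously on $\omega$. Moreover
$ah_\omega(a)\to\omega_0$ as $a\to\infty$, so $h_\omega$ is not the zero
function. Since $\dist(\pi_a(\omega),N)=|h_\omega(a)|$,
Lemma~\ref{lem:analytic} gives (A2) on every compact subinterval of
$(1+|b|,\infty)$. Apply Theorem~\ref{the:main} to countably many of these.
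\end{proof}

The Belykh maps have the pieces $K_\pm=\{\pm(v-ku)>0\}$ and the branches
\[
 f_\pm(u,v)=\bigl(\lambda u\pm(1-\lambda),\ \gamma v\mp(\gamma-1)\bigr),
\]
where $0<\lambda<1<\gamma$ and $|k|<1$. They are discontinuous, and may be
non-invertible. Condition (A1) holds, and $\dist(\pi_\gamma(\omega),N)$ is a
constant multiple of $|h_\omega(\gamma)|$, where
\[
 h_\omega(\gamma)=(\gamma-1)\sum_{j\ge0}\omega_j\gamma^{-j-1}
 -k(1-\lambda)\sum_{j\ge1}\omega_{-j}\lambda^{j-1}.
\]
This function is holomorphic for $|\gamma|>1$ and continuous in $\omega$. Its
limit at infinity has modulus at least $1-|k|$. So Lemma~\ref{lem:analytic}
gives (A2), and we obtain the following.

\begin{theorem}
Let $0<\lambda<1$ and $|k|<1$. For all $\gamma>1$ outside a set of Hausdorff
dimension zero, the locked functions of the Belykh map are open, dense and
prevalent in $\V$.
\end{theorem}

\begin{proof}[Proof of Corollary \ref{cor:affine}]
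Let $e$ be normal to the hyperplane. Fix $v=(v_1,\dots,v_m)$ and consider the
translations $v_i+t(e-A_ie)$. We have $A_ie\ne e$, since otherwise a constant
sequence of symbols would have two bounded solutions in (A1). So these
translations form a line. On this line $\pi_t(\omega)=\pi_0(\omega)+te$, and
(A2) holds with $\kappa=1$, because $N$ lies in finitely many Lipschitz graphs
in the direction $e$. By Lemma~\ref{lem:good}, almost every point of the line
gives a good map.

By (A1), $\pi$ is jointly continuous in $v$ and $\omega$, so \eqref{good} is a
Borel condition on $v$. Fubini's theorem shows that $f$ is good for almost
every $v$, and the conclusion of Theorem~\ref{the:main} was proved for every
good map.
\end{proof}

\begin{remark}
The results also hold if only the measures on an attractor are compared. Let
$f$ be continuous, and let $U$ be a bounded open set with
$f(\overline U)\subset U$. An ergodic measure is either carried by the
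attractor $\bigcap_nf^n(\overline U)$ or gives $U$ measure zero. Take a smooth
function which is $0$ on the attractor and $1$ outside $U$. On any bounded
subset of $\V$, subtracting a fixed large multiple of it reduces the problem on
the attractor to the problem for $f$.
\end{remark}

\end{document}
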